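\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\title{Maximum-parameter superintegrable systems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear families of superintegrable potentials whose symmetries have arbitrary order, in any dimension $n\ge2$ and with no assumption on the curvature.
On a Riemannian manifold such a family has at most $n+2$ parameters, and a family attaining this bound carries a vector of integer frequencies.
The frequencies are all equal exactly for the nondegenerate potentials of the second-order theory.
We prove that a nondegenerate potential which is superintegrable of any order is second-order superintegrable, with $n(n+1)/2$ second-order symmetries.
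In particular, the Capel--Kress list of ten conformally flat three-dimensional systems is complete for symmetries of every order.
For unequal frequencies we classify the infinite families of Tremblay--Turbiner--Winternitz type, without assuming separation of variables.
They correspond exactly to pairs formed by a nondegenerate second-order system and an orthogonal coordinate system in which it separates.
The proofs use Birkhoff normal forms and need no computer algebra.
\end{abstract}

\section{Introduction}

A Hamiltonian with $n$ degrees of freedom is maximally superintegrable if it has $2n-1$ functionally independent constants of the motion, or symmetries.
Usually these are polynomial in the momenta, and their degree is called the order of the system \cite{MPW}.
The second-order theory is organised around nondegenerate potentials, which depend linearly on $n+2$ parameters, counting the additive constant.
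They are classified in two dimensions \cite{KKM2}, and Capel and Kress \cite{CK} proved that on three-dimensional conformally flat spaces they fall into ten St\"ackel classes.
In higher dimensions Kress, Sch\"obel and Vollmer \cite{KSV1,KSV2} reduced the classification to an algebraic equation, assuming that the system is \emph{abundant}, meaning that it has $n(n+1)/2$ linearly independent second-order symmetries.
Abundance is automatic for $n=3$ \cite{KKM3}. For the present state of this programme see \cite{V}.

Much less is known at higher order.
There are many examples with $n+2$ linear parameters, among them the caged anisotropic oscillator \cite{EV,RTW}, the Tremblay--Turbiner--Winternitz (TTW) system \cite{TTW}, and its analogues in higher dimensions \cite{KKMfam,KKMnon}.
These come in infinite families, labelled by rational numbers on which the order depends, and they were all constructed in separable coordinates.
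Capel and Kress pointed to the absence of a structure theory at higher order, and suggested that methods independent of separation of variables might supply one.

This paper gives such a theory for potentials with the maximum number of parameters. There are three results, and none of them restricts the order or the dimension.
Theorem~\ref{thm:bound} shows that on a Riemannian manifold the maximum is $n+2$ at every order, and attaches integer frequencies $k_1,\dots,k_n$ to each family that attains it.
Theorem~\ref{thm:nondeg} treats equal frequencies, which is the case of nondegenerate potentials. It shows that superintegrability of any order forces abundant second-order superintegrability, in every signature and over $\mathbb C$.
Theorem~\ref{thm:class} treats unequal frequencies. It shows that every infinite family of TTW type is obtained from a nondegenerate second-order system by rescaling the momenta in separable coordinates. Conversely, every such rescaling by rational numbers is superintegrable near its equilibria, with analytic symmetries.

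These results stop short of a classification of all maximum-parameter systems. We do not exclude an isolated system with unequal frequencies that neither separates nor belongs to an infinite family.

\subsection{Equilibria as a classification tool}

The usual approach writes down the determining equations for a symmetry of given order, and these quickly become unmanageable.
We use the parameters instead.
A potential with $n+2$ parameters can be adjusted to have an equilibrium at any chosen point.
There superintegrability makes the Birkhoff normal form a function of its quadratic part, whatever the order of the symmetries.
Imposing this at every point gives differential equations for the metric and the potentials, and the terms of degree at most six turn out to suffice.

The idea of testing nearly circular orbits at every radius goes back to Bertrand \cite{Bertrand}.
Normal forms of superintegrable Hamiltonians were studied by Ito \cite{Ito}, and Lemma~\ref{lem:nf} is a version of his result in the form that we need.
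Hessian metrics and affine hypersurfaces were attached to abundant systems in \cite{AV,CV}; here they appear before any second-order symmetry is known.
The use of small divisors in Lemma~\ref{lem:div} follows Poincar\'e's approach to nonintegrability, see \cite{Kozlov}.
The converse half of Theorem~\ref{thm:class} extends the action-angle treatment of the TTW system by Gonera \cite{Gonera}.

\section{Superintegrable Families}

Let $M$ be a connected analytic manifold of dimension $n\ge2$, with metric $g$ and inverse metric $G$.
The metric is real and positive definite unless stated otherwise, and all results are local.
We write
\[
 H_V=\tfrac12G(p,p)+V(x),\qquad
 \{A,B\}=\sum_i\Big(\frac{\partial A}{\partial p_i}\frac{\partial B}{\partial x^i}-\frac{\partial A}{\partial x^i}\frac{\partial B}{\partial p_i}\Big).
\]
A \emph{family} is a finite-dimensional vector space $U$ of analytic potentials that contains the constants.

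If $y$ is a critical point of $V$, we say that $H_V$ is \emph{superintegrable at $y$} if it has $2n-1$ functionally independent analytic symmetries near the equilibrium $(y,0)$.
The family is \emph{superintegrable} if this holds for every $V\in U$, at every critical point where the Hessian of $V$ is not zero.
This is a weak requirement. It holds whenever each $H_V$ is maximally superintegrable with polynomial symmetries, of any order.

\subsection{St\"ackel equivalence}

If $V_0\in U$ is positive, the St\"ackel transform replaces $(G,U)$ by $(G/V_0,U/V_0)$.
It also applies to conformally superintegrable (Laplace-type) systems, whose space of potentials need not contain the constants, and it turns their conformal symmetries into true symmetries \cite[Theorem~1]{CK}.
Laplace-type systems are therefore covered by our setting.

\subsection{The normal form at an equilibrium}

Let $y$ be a critical point of $V$ with $V(y)=0$.
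Suppose that the Hessian of $V$ at $y$ is diagonalisable relative to $g$, as it always is for definite $g$.
In suitable linear coordinates the quadratic part of $H=H_V$ is
\[
 H_2=\tfrac12\sum_j\big(p_j^2+\mu_jx_j^2\big).
\]
Let $S$ be the sum of those terms of $H_2$ for which $\mu_j\neq0$.
Then $\{S,\cdot\}$ is the semisimple part of $\{H_2,\cdot\}$.
By Birkhoff's procedure there is a formal canonical transformation, tangent to the identity, after which $\{S,H\}=0$.
Any series obtained in this way is called a \emph{normal form} of $H$.

\begin{lemma}\label{lem:nf}
Suppose that $H$ is superintegrable at $y$ and that the $\mu_j$ are not all zero.
Then no $\mu_j$ is zero, the numbers $\sqrt{\mu_j}$ are rational multiples of each other, and every normal form of $H$ is a power series in $H_2$.
\end{lemma}

\begin{proof}
Work in normal form coordinates.
On series truncated at any fixed degree, $\{S,\cdot\}$ is semisimple, $\{H-S,\cdot\}$ is nilpotent, and the two operators commute.
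Hence every formal symmetry of $H$ commutes with $S$.
The Hamiltonian vector fields of $H$ and $S$ therefore lie in the kernel of the same $2n-1$ independent differentials, so
\begin{equation}\label{eq:wedge}
 dH\wedge dS=0.
\end{equation}
The lowest part of this identity is $dH_2\wedge dS=0$. If $\mu_j=0$, then $dH_2$ contains $p_j\,dp_j$ while $dS\neq0$ does not involve $p_j$, a contradiction.
So $S=H_2$.

By \eqref{eq:wedge}, each homogeneous part of $H$ is constant on the complex level sets of $H_2$, which are connected. It is therefore a multiple of a power of $H_2$.

Finally write $H_2=\sum\sqrt{\mu_j}\,u_jv_j$ in complex linear coordinates that diagonalise its flow.
A symmetry contains only monomials $u^\alpha v^\beta$ with $\sum(\alpha_j-\beta_j)\sqrt{\mu_j}=0$.
If the $\sqrt{\mu_j}$ were not commensurable, some vector $\nu$ not proportional to $(\sqrt{\mu_j})$ would satisfy all the same integer relations.
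All symmetries would then commute with $\sum\nu_ju_jv_j$ as well as with $H_2$, and at most $2n-2$ of them could be independent.
\end{proof}

\section{Maximum-Parameter Potentials}

\begin{theorem}\label{thm:bound}
A superintegrable family on a Riemannian manifold has $\dim U\le n+2$.
Suppose that $\dim U=n+2$.
Then near each point of an open dense set, $U$ has a basis $1,x^1,\dots,x^n,f$ in which the $x^i$ are local coordinates and $h=(\partial^2f/\partial x^i\partial x^j)$ is positive definite.
Moreover, there are coprime positive integers $k_1,\dots,k_n$, a function $\lambda>0$ and a frame $e_1,\dots,e_n$ such that
\begin{equation}\label{eq:frame}
 G=\sum_ik_i^2\,e_i\otimes e_i,\qquad h(e_i,e_j)=\lambda\,\delta_{ij}.
\end{equation}
\end{theorem}

\begin{proof}
Let $U_y^m$ be the space of potentials in $U$ whose derivatives of order less than $m$ vanish at $y$.
Identify $L^m_y=U^m_y/U^{m+1}_y$ with a space of homogeneous polynomials of degree $m$.
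By analyticity, $\dim U=\sum_m\dim L_y^m$.
We work on the open dense set where all these dimensions are locally constant.

There the partial derivatives of an element of $L^m_y$ lie in $L^{m-1}_y$.
To see this, take a local section $y\mapsto V_y\in U^m_y$ and differentiate the identities $(\partial^\alpha V_y)(y)=0$, $|\alpha|<m$, with respect to $y^i$.
This shows that $\partial V_y/\partial y^i$ lies in $U_y^{m-1}$, and that its term of degree $m-1$ is minus the $i$th partial derivative of the degree $m$ term of $V_y$.

By Lemma~\ref{lem:nf}, every nonzero element of $L^2_y$ is a definite quadratic form.
If $q$ and $q'$ were independent elements, then $q'-tq$ would be nonzero and degenerate for some real $t$.
So $\dim L^2_y\le1$.

If $L^2_y=0$, then all higher $L^m_y$ vanish and $\dim U\le n+1$.
Otherwise let $q$ span $L^2_y$. Its derivatives span all linear forms, so $\dim L^1_y=n$.
A cubic $c\in L^3_y$ satisfies $dc=q\,\ell$ for a constant one-form $\ell$.
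Then $dq\wedge\ell=0$, and so $\ell=0$ because $q$ has rank $n\ge2$.
Thus $L^m_y=0$ for $m\ge3$, and $\dim U=n+2$.
Lifting bases of $L_y^1$ and $L^2_y$ gives the functions $x^i$ and $f$.

For every nearby point $z$, the potential $f-\sum_i\partial_if(z)\,x^i$ has a critical point at $z$ with Hessian $h(z)$.
By Lemma~\ref{lem:nf}, the ratios of the eigenvalues of $h$ relative to $g$ are squares of rational numbers.
They are continuous in $z$, hence constant, and the eigenvalues can be written as $\lambda k_i^2$.
Choose a $g$-orthonormal eigenframe and divide its $i$th vector by $k_i$.
\end{proof}

We call $k=(k_1,\dots,k_n)$ the \emph{frequency vector}.
Up to ordering it is a St\"ackel invariant, because at an equilibrium of zero energy a St\"ackel transform multiplies $H_2$ by a constant.
The bound is attained by the family $a_0+\sum a_ix_i+b\sum x_i^2$ on Euclidean space.

The theorem needs a definite metric.
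For example, consider
\[
 H=p_\zeta p_\eta+b\,\zeta\eta+\phi(\zeta),
\]
where $\phi$ is any odd polynomial.
The equations of motion are $\ddot\zeta=-b\zeta$ and $\ddot\eta=-b\eta-\phi'(\zeta)$.
If $b\neq0$, the forcing term contains only even harmonics, so $\eta$ differs from a harmonic oscillation by a polynomial in $\zeta$ and $\dot\zeta$. This gives three independent polynomial symmetries.
If $b=0$, we can take $H$, $p_\eta$ and $p_\eta^2\eta-H\zeta+\int\phi\,d\zeta$.
In Lorentzian signature there are thus superintegrable families of arbitrarily large dimension.

\section{Nondegenerate Potentials}\label{sec:nondeg}

In this section $g$ may have any signature, or be holomorphic.
As in \cite{CK,KSV1}, a family $U$ is \emph{nondegenerate} if the values of $V$, $dV$ and $\Delta V$ at each point can be chosen freely and determine $V$, and if all $V\in U$ satisfy a system
\begin{equation}\label{eq:pde}
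 \nabla_i\nabla_jV=\tfrac1n\,g_{ij}\,\Delta V+T_{ij}{}^l\,\nabla_lV
\end{equation}
with a fixed tensor $T$.
No symmetries are assumed in this definition.

Choose a basis $1,x^1,\dots,x^n,f$ of $U$ in which the $x^i$ are local coordinates, and let $h$ be the matrix of second derivatives of $f$.
Applying \eqref{eq:pde} to a potential at its critical point shows that
\begin{equation}\label{eq:iso}
 G=\lambda h^{-1}
\end{equation}
for a nowhere vanishing function $\lambda$.
Conversely, \eqref{eq:iso} implies \eqref{eq:pde}, since the covariant Hessian of any $V\in U$ is then a multiple of $g$ plus Christoffel terms linear in $dV$.
So a family as in Theorem~\ref{thm:bound} is nondegenerate exactly when its frequency vector is $\one=(1,\dots,1)$.

\subsection{Bertrand--Darboux equations in dual coordinates}

The functions $\xi_i=\partial f/\partial x^i$ are local coordinates, and $\partial/\partial x^i=h_{ij}\,\partial/\partial\xi_j$.
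Repeated indices are summed in this section.
We keep the momenta $p_i$ conjugate to the $x^i$, and put $D_v=v_j\,\partial/\partial\xi_j$ for a covector $v$.
For a field of symmetric matrices $A^{ij}$ define
\[
 K_A=\tfrac12\lambda A(p,p).
\]
The kinetic energy is $K_{h^{-1}}$.
Directly from the definition of the bracket,
\begin{align}
 \{K_{h^{-1}},K_A\}&=\tfrac12\lambda^2\big[(D_pA)(p,p)-R(A)(p,p,p)\big],\label{eq:cubic}\\
 \{K_{h^{-1}},W\}+\{V,K_A\}&=\lambda\,p_j\Big(\frac{\partial W}{\partial\xi_j}-A^{ji}\frac{\partial V}{\partial x^i}\Big),\label{eq:linear}
\end{align}
where $R(A)$ is the symmetric three-tensor defined by
\[
 \lambda\,R(A)(p,p,p)=\big(D_{hAp}(\lambda h^{-1})\big)(p,p)-(D_p\lambda)\,A(p,p).
\]
All that we use about $R(A)$ is that it is linear in $A$ and involves no derivatives of $A$.

The vanishing of \eqref{eq:cubic} is the Killing equation.
The Bertrand--Darboux equation for $V$ states that $A^{ji}(\partial V/\partial x^i)\,d\xi_j$ is closed, so that \eqref{eq:linear} can be solved for $W$.

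\begin{lemma}\label{lem:bd}
The Killing equation and the Bertrand--Darboux equations for all $V\in U$ hold at a point if and only if, at that point,
\begin{equation}\label{eq:conn}
 \frac{\partial A^{ij}}{\partial\xi_l}=R(A)^{ijl}.
\end{equation}
Furthermore, let $\psi(\xi)$ be any function, with derivatives $\psi'',\psi'''$ taken in $\xi$.
For $V=a_0+a_ix^i+bf$ put
\[
 F=K_{\psi''}+(a_i+b\xi_i)\frac{\partial\psi}{\partial\xi_i}-b\psi .
\]
Then
\begin{equation}\label{eq:HF}
 \{H_V,F\}=\tfrac12\lambda^2\big(\psi'''-R(\psi'')\big)(p,p,p).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial V/\partial x^i=a_i+b\xi_i$.
So the Bertrand--Darboux equations hold for all $V$ exactly when $\partial A^{ij}/\partial\xi_l$ is totally symmetric.
Given this, the vanishing of \eqref{eq:cubic} is \eqref{eq:conn}.
The stated potential part of $F$ makes \eqref{eq:linear} vanish, and \eqref{eq:HF} follows from \eqref{eq:cubic}.
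\end{proof}

Equation \eqref{eq:conn} defines a linear connection on the symmetric tensors $\lambda A$, and by the lemma this connection does not depend on the choice of basis of $U$.
Its parallel sections are the Killing tensors of the second-order symmetries common to the whole family.

\subsection{Curvature and the quartic normal form}

\begin{lemma}\label{lem:curv}
Let $V\in U$ be nonconstant, with $V(y)=0$ and $dV(y)=0$.
If $H_V$ has a normal form $H_2+cH_2^2+O(5)$ at $y$, then the curvature of the connection \eqref{eq:conn} vanishes at $y$.
\end{lemma}

\begin{proof}
Take $f=V$.
Choose the $x^i$, complex if necessary, so that $x(y)=0$ and $H_2=\frac12\omega(p\cdot p+x\cdot x)$.
Then $\xi=\omega x+O(x^2)$.

Fix a symmetric matrix $A_0$.
Differentiate the right side of \eqref{eq:conn} with respect to $\xi_m$, eliminate the derivatives of $A$ using \eqref{eq:conn}, and evaluate at $y$ with $A=A_0$.
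This gives a tensor $B^{ijl;m}$, symmetric in $i,j,l$.
The curvature annihilates $A_0$ exactly when $B$ is totally symmetric.

Let $\psi$ be the quartic polynomial without constant or linear terms for which $\psi''(0)=A_0$, $\psi'''(0)=R(A_0)$, and $\psi''''$ is the total symmetrisation of $B$.
Then
\[
 \big(\psi'''-R(\psi'')\big)(p,p,p)=E(\xi;p,p,p)+O(|\xi|^2|p|^3),\qquad E=\psi''''-B.
\]
We must show that $E=0$.
By construction $E(p;p,p,p)=0$, and polarising gives
\begin{equation}\label{eq:pol}
 E(x;p,p,p)+3E(p;x,p,p)=0.
\end{equation}

Let $F$ be as in Lemma~\ref{lem:bd}.
Its quadratic part is $F_2=\frac12\omega^2\big(A_0(p,p)+A_0(x,x)\big)$, which commutes with $H_2$.
By \eqref{eq:HF}, the series $\{H_V,F\}$ begins in degree four, with a nonzero constant times $E(x;p,p,p)$.
This leading term is unchanged on passing to normal form coordinates.
There it equals
\[
 \{H_2,F_4\}+c\{H_2^2,F_2\}=\{H_2,F_4\},
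\]
where $F_4$ is the quartic part of $F$ in those coordinates.
Hence $E(x;p,p,p)$ has zero average over the rotations
\[
 (x,p)\mapsto(x\cos t+p\sin t,\;p\cos t-x\sin t).
\]
After rotation, the part of $E$ that is linear in $x$ and cubic in $p$ is, by \eqref{eq:pol},
\[
 \cos^4t\;E(x;p,p,p)-3\sin^2t\cos^2t\;E(p;x,p,p)=\cos^2t\;E(x;p,p,p).
\]
Its average is $\frac12E(x;p,p,p)$. Therefore $E=0$.
\end{proof}

\begin{theorem}\label{thm:nondeg}
Let $U$ be a nondegenerate family on an analytic pseudo-Riemannian or complex Riemannian manifold of dimension $n\ge2$.
Suppose that $H_V$ is superintegrable at its critical points for all $V$ in a dense subset of $U$.
Then locally the family has $n(n+1)/2$ second-order symmetries, whose Killing tensors are independent of $V$ and linearly independent at every point.
Among these symmetries $2n-1$ are functionally independent for every nonconstant $V\in U$ with a critical point, and hence for all $V$ outside a proper algebraic subset of $U$.
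\end{theorem}

\begin{proof}
For $b\ne0$, the potential $a_0+a_ix^i+bf$ has its critical point at $\xi=-a/b$.
By Lemmas~\ref{lem:nf} and~\ref{lem:curv}, the curvature of \eqref{eq:conn} vanishes on a dense set, and so everywhere.
Thus \eqref{eq:conn} has a solution with any prescribed value at a point.
Each solution is a Hessian $\psi''$, and gives a symmetry by \eqref{eq:HF}.

At a critical point of a nonconstant $V$, the quadratic parts of these symmetries span the functions $p_ip_j+x^ix^j$, in the coordinates of Lemma~\ref{lem:curv}.
These functions determine a generic pair $(x,p)$ up to the action of $O(2)$, so $2n-1$ of them are independent. The same then holds for the symmetries.
The symmetries depend linearly on $V$, so failure of independence is an algebraic condition on $V$.
\end{proof}

Thus no nondegenerate potential needs higher-order symmetries in order to be superintegrable.
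The theorem also shows that the abundance hypothesis of \cite{KSV1,KSV2} is automatic, and that their equations govern nondegenerate systems of every order.
In three dimensions it gives six functionally-linearly independent second-order symmetries, so the classification of \cite{CK} applies.

\begin{corollary}
On a three-dimensional conformally flat space, a nondegenerate potential that is superintegrable of any order belongs to one of the ten St\"ackel classes of \cite{CK}.
\end{corollary}

\section{Varying the Frequencies}\label{sec:vary}

We return to positive definite metrics.
Let $U$ have a basis $1,x^1,\dots,x^n,f$ with $h$ positive definite, and let $e_1,\dots,e_n$ be any frame with $h(e_i,e_j)=\lambda\delta_{ij}$.
Put $P_i=p(e_i)$ and consider the Hamiltonians
\begin{equation}\label{eq:Hk}
 H_{k,V}=\tfrac12\sum_ik_i^2P_i^2+V,\qquad k\in\mathbb R_{>0}^n,\quad V\in U.
\end{equation}
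We call this a \emph{frequency family}.
By Theorem~\ref{thm:bound}, every maximum-parameter superintegrable system is a member of one.
The member $k=\one$ is nondegenerate.

The caged oscillator is the frequency family with $e_i=\partial/\partial r_i$ and potentials spanned by $1$, $\sum r_i^2$ and the $r_i^{-2}$.
After rescaling its angle, the TTW system becomes the frequency family
\[
 \tfrac12\Big(k_1^2p_r^2+\frac{k_2^2p_\theta^2}{r^2}\Big)+a_0+a_1r^2+\frac{a_2}{r^2\cos^2\theta}+\frac{a_3}{r^2\sin^2\theta}.
\]

Let $\mathcal S$ be the set of those $k$ for which \eqref{eq:Hk} is a superintegrable family.
It is a cone, and by Lemma~\ref{lem:nf} its elements have rational ratios.
We say that the frequency family is \emph{of TTW type} if $\mathcal S$ is Zariski dense in $\mathbb C^n$.
For $n=2$ this means that infinitely many ratios $k_1/k_2$ give superintegrable systems.

\subsection{Expansion at an equilibrium}

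Fix a point $y$.
Choose the basis of $U$ so that at $y$ we have $x=0$, $f=0$, $df=0$, $\lambda=1$ and $e_i=\partial_i$.
From now on sums are written explicitly.
Expand
\[
 e_i=\partial_i+\sum_{j,l}a_{il}^j\,x^l\partial_j+O(x^2),\qquad f_{ijl}=\partial_i\partial_j\partial_lf(0).
\]
The relation $h(e_i,e_j)=0$ gives
\begin{equation}\label{eq:orth}
 f_{ijl}+a_{il}^j+a_{jl}^i=0\qquad(i\neq j).
\end{equation}
The quadratic and cubic parts of $H_{k,f}$ are
\[
 H_2=\tfrac12\sum_i\big(k_i^2p_i^2+(x^i)^2\big),\qquad
 H_3=\sum_{i,j,l}\Big(k_i^2a_{il}^j\,x^lp_ip_j+\tfrac16f_{ijl}\,x^ix^jx^l\Big).
\]
In the canonical variables $X_i=x^i/\sqrt{k_i}$ and $Y_i=\sqrt{k_i}\,p_i$ we have $H_2=\sum k_iI_i$, where $I_i=\frac12(X_i^2+Y_i^2)$.
In these variables all Taylor coefficients of $H_{k,f}$ are real Laurent polynomials in the $\sqrt{k_i}$.

A polynomial $N$ has \emph{weight} $m\in\mathbb Z^n$ if $\{I_i,N\}=\ii\,m_iN$ for all $i$.
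Complex conjugation reverses weights, and the polynomials of weight zero are the polynomials in $I$.
The \emph{resonant part} of a polynomial at $k$ is the sum of its components with $m\cdot k=0$.

\subsection{Small divisors}

The next lemma transfers information from the values in $\mathcal S$ to resonant values of $k$, which need not lie in $\mathcal S$.

\begin{lemma}\label{lem:div}
Suppose that the frequency family is of TTW type. Then
\begin{enumerate}
\item[(a)] for every $k\in\mathbb R^n_{>0}$ the resonant part of $H_3$ vanishes;
\item[(b)] $H_{\one,f}$ has a normal form $H_2+cH_2^2+O(5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $k$ nonresonant if $m\cdot k\neq0$ whenever $0<\sum|m_i|\le6$.
For such $k$ the normal form is
\[
 H_2+Z_4(I)+Z_6(I)+O(7),
\]
where $Z_4$ and $Z_6$ are uniquely determined and depend rationally on the $\sqrt{k_i}$.
If $k\in\mathcal S$, Lemma~\ref{lem:nf} shows that $Z_4$ and $Z_6$ are multiples of $H_2^2$ and $H_2^3$.
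These conditions are algebraic, so by density they hold for every nonresonant $k$.

For (a) let $k^0$ be arbitrary and put $d=3$. For (b) let $k^0=\one$ and put $d=4$.
Choose a nonresonant real vector $\delta$ and set
\[
 k=k^0+t\delta,\qquad S_0=\sum k^0_iI_i,\qquad \Theta=\sum\delta_iI_i .
\]
We normalise in two stages.

First remove all terms of degree at most $2d-2$ that do not commute with $S_0$.
The divisors involved do not vanish at $t=0$, so the result
\[
 S_0+t\Theta+N_d+\dots+N_{2d-2}+O(2d-1)
\]
is real and analytic in $t$ near $0$.
In case (b) no terms of odd degree remain, which is why the sum starts at $d=4$.
Write $N_d=\sum_mN^m$ for the decomposition by weight.

Next, for small $t\neq0$, remove the remaining terms of nonzero weight.
The generating function of degree $d$ is
\[
 \chi=-\sum_{m\neq0}\frac{N^m}{\ii\,t\,m\cdot\delta}.
\]
The weight zero term of degree $2d-2$ becomes
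\[
 Z_{2d-2}=(N_{2d-2})^0-\frac{Q(t)}{2t},\qquad
 Q(t)=\sum_{m\neq0}\frac{\{N^{-m},N^m\}}{\ii\,m\cdot\delta},
\]
where the superscript $0$ denotes the part of weight zero.
We know that $Z_{2d-2}$ is a multiple of $(S_0+t\Theta)^{d-1}$.
Multiplying by $t$ and letting $t\to0$ gives $Q(0)=c'S_0^{d-1}$ for a constant $c'$.

Now put $t=0$ and $\langle A\rangle=\int Ae^{-S_0}\,dX\,dY$.
If $B$ commutes with $S_0$, integration by parts gives $\langle A\{B,C\}\rangle=\langle\{A,B\}C\rangle$.
Hence
\[
 \langle S_0Q\rangle=0,\qquad \langle\Theta Q\rangle=-\sum_{m\neq0}\langle|N^m|^2\rangle .
\]
The first identity forces $c'=0$, so $Q(0)=0$.
The second then shows that $N^m=0$ at $t=0$ for all $m\neq0$.

In case (a) there are no cubics of weight zero, so $N_3=0$ at $t=0$. This polynomial is the resonant part of $H_3$ at $k^0$.
In case (b), the value of $N_4$ at $t=0$ equals $\lim_{t\to0}Z_4$, which is a multiple of $S_0^2$.
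\end{proof}

\subsection{The cubic resonances}

\begin{lemma}\label{lem:cubic}
Suppose that the frequency family is of TTW type.
Then there are functions $c_{ij}$ such that, for $i\neq j$ and all $V\in U$,
\begin{align}
 [e_j,e_i]&=c_{ij}\,e_i-c_{ji}\,e_j,\label{eq:comm}\\
 e_ie_jV&=2c_{ij}\,e_iV+3c_{ji}\,e_jV.\label{eq:lc}
\end{align}
\end{lemma}

\begin{proof}
We verify both relations at $y$.
The normal modes of $H_2$ are
\[
 x^i=z_ie^{\ii\nu_it},\qquad p_i=\frac{\ii}{\nu_i}\,z_ie^{\ii\nu_it},\qquad \nu_i=\pm k_i .
\]
By Lemma~\ref{lem:div}(a), the coefficient of $z_iz_jz_l$ in $H_3$ vanishes whenever $\nu_i+\nu_j+\nu_l=0$.

First let $i,j,l$ be distinct. The condition is
\[
 f_{ijl}-\sum\frac{\nu_i}{\nu_j}\,a_{il}^j=0,
\]
with the sum taken over the six permutations of $i,j,l$.
It holds for all nonzero $\nu_i,\nu_j,\nu_l$ with sum zero.
The residue at $\nu_j=0$ gives $a_{il}^j=a_{li}^j$, and similarly for the other two upper indices.
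The condition then reads
\[
 f_{ijl}+a_{il}^j+a_{jl}^i+a_{ij}^l=0.
\]
Comparison with \eqref{eq:orth} gives $a_{ij}^l=0$.

Next let $l=i\neq j$ and $\nu_j=-2\nu_i$. The coefficient of $z_i^2z_j$ is
\[
 \tfrac12f_{iij}-a_{ij}^i+\tfrac12a_{ii}^j+2a_{ji}^i .
\]
By \eqref{eq:orth} we have $f_{iij}+a_{ii}^j=-a_{ji}^i$, so this coefficient equals $\frac32a_{ji}^i-a_{ij}^i$.
Since it vanishes, we can write $a_{ji}^i=2c_{ij}$ and $a_{ij}^i=3c_{ij}$.

At $y$ we have $[e_j,e_i]=\sum_l(a_{ij}^l-a_{ji}^l)\partial_l$, which gives \eqref{eq:comm}.
Also $\partial_i\partial_jV(y)=0$ for every $V\in U$, because $h(y)$ is diagonal.
Therefore $e_ie_jV=\sum_la_{ji}^l\,\partial_lV$ at $y$, which gives \eqref{eq:lc}.
\end{proof}

\section{The Classification of the Infinite Families}

We call the frame \emph{separable} if there are coordinates $q_i$, with $e_i$ proportional to $\partial/\partial q_i$, in which every $H_{\one,V}$ has St\"ackel form.
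This means that there are an invertible matrix $\phi_i^\alpha(q_i)$ and functions $V_i(q_i)$ for which the solution $(F_1,\dots,F_n)$ of
\begin{equation}\label{eq:sep}
 \tfrac12k_i^2p_i^2+V_i(q_i)=\sum_\alpha\phi_i^\alpha(q_i)\,F_\alpha,\qquad i=1,\dots,n,
\end{equation}
has $F_1=H_{k,V}$ when $k=\one$.
In this section $p_i$ is conjugate to $q_i$.
Replacing $p_i$ by $k_ip_i$ shows that then $F_1=H_{k,V}$ for every $k$.
By St\"ackel's theorem the $F_\alpha$ Poisson commute.

\begin{theorem}\label{thm:class}
For a frequency family on a Riemannian manifold of dimension $n\geq2$, the following are locally equivalent.
\begin{enumerate}
\item[(i)] The family is of TTW type.
\item[(ii)] The member $k=\one$ is a nondegenerate second-order superintegrable system, with the $n(n+1)/2$ symmetries of Theorem~\ref{thm:nondeg}, and the frame is separable.
\item[(iii)] The frame is separable, and at least one member is superintegrable.
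\item[(iv)] Every member with rational ratios $k_i/k_j$ is superintegrable.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) are immediate.

\paragraph{(i)$\Rightarrow$(ii):}
By Lemmas~\ref{lem:div}(b) and~\ref{lem:curv}, the connection \eqref{eq:conn} of the member $k=\one$ is flat.
As in the proof of Theorem~\ref{thm:nondeg}, this gives the second-order symmetries.

We claim that the connection preserves the bundle of diagonal tensors $K=\frac12\sum\rho_iP_i^2$.
Given values $\rho_i$ at a point, extend them to functions that satisfy, at that point,
\begin{equation}\label{eq:eis}
 e_i\rho_i=0,\qquad e_j\rho_i=2(\rho_j-\rho_i)\,c_{ij}\quad(j\neq i).
\end{equation}
By \eqref{eq:comm},
\[
 \Big\{\tfrac12\sum_jP_j^2,K\Big\}=\sum_i\tfrac12(e_i\rho_i)P_i^3+\sum_{i\neq j}\Big(\tfrac12e_j\rho_i+(\rho_i-\rho_j)c_{ij}\Big)P_i^2P_j .
\]
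So the Killing equation holds at the point.
The Bertrand--Darboux form $\beta$ is given by $\beta(e_i)=\rho_i\,e_iV$.
From \eqref{eq:comm}, \eqref{eq:lc} and \eqref{eq:eis},
\begin{align*}
 d\beta(e_j,e_i)={}&c_{ij}\big(2\rho_j-2\rho_i+3\rho_i-2\rho_j-\rho_i\big)\,e_iV\\
 &-c_{ji}\big(2\rho_i-2\rho_j+3\rho_j-2\rho_i-\rho_j\big)\,e_jV=0.
\end{align*}
By Lemma~\ref{lem:bd}, the covariant derivative of $K$ vanishes at the point. This proves the claim.

Since the connection is flat, there are $n$ symmetries $F_1=H_{\one,V},F_2,\dots,F_n$ whose Killing tensors are diagonal and pointwise independent.
By \eqref{eq:comm} and the Frobenius theorem, the frame is tangent to the coordinate lines of some coordinates $q_i$.

The rest is the classical argument of St\"ackel and Eisenhart \cite{Eis}.
Solve for the squares of the momenta, writing $\frac12p_i^2=\sum_\alpha\phi_i^\alpha(q)F_\alpha-V_i(q)$, and take the bracket with $H_{\one,V}$.
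For $j\neq i$, the terms that are odd in $p_j$ give
\[
 \sum_\alpha\frac{\partial\phi_i^\alpha}{\partial q_j}\,F_\alpha-\frac{\partial V_i}{\partial q_j}=0.
\]
The functions $1,F_1,\dots,F_n$ are linearly independent on each cotangent space.
Hence $\phi_i^\alpha$ and $V_i$ depend only on $q_i$, and the frame is separable.

\paragraph{(iii)$\Rightarrow$(iv):}
Let $V\in U$ have a critical point at $q=0$ with nonzero Hessian.
This Hessian is a multiple of $h$.
The substitution $p\mapsto\ii p$ turns $H_{k,V}$ into $-H_{k,-V}$, and we can take real and imaginary parts of symmetries. So we may assume that the point is a minimum.

Subtract constants so that all $F_\alpha$ vanish at the equilibrium, which makes $V_i(0)=0$.
We have $V=\sum_iG^{ii}V_i$, where $G^{ii}$ refers to the member $k=\one$.
It follows that $V_i'(0)=0$ and $V_i''(0)>0$.

For $k=\one$ and suitable small values of $F$, the $i$th equation \eqref{eq:sep} defines an oval in the $(q_i,p_i)$ plane.
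Let $2\pi\mathcal I_i(F)$ be its area.
This function extends analytically to $F=0$, with
\[
 \mathcal I_i(F)=V_i''(0)^{-1/2}\sum_\alpha\phi_i^\alpha(0)F_\alpha+O(|F|^2).
\]
The map $F\mapsto\mathcal I$ is thus locally invertible.
Write $F_1=\mathcal H(\mathcal I_1,\dots,\mathcal I_n)$. The function $\mathcal H$ does not involve $k$.
Its linear part is a multiple of $\sum\mathcal I_i$, because $h(e_i,e_j)=\lambda\delta_{ij}$.

For general $k$ the $i$th oval has area $2\pi\mathcal I_i(F)/k_i$.
The $F_\alpha$ commute, and their quadratic parts span the same space as the $k_i^2p_i^2+V_i''(0)q_i^2$.
By Vey's theorem \cite{Vey}, there are then analytic canonical coordinates $(X,Y)$ near the equilibrium in which the $F_\alpha$ are functions of $J_i=\frac12(X_i^2+Y_i^2)$.
The functions $\mathcal I_i(F)/k_i$ are periods of $\frac1{2\pi}\sum p_j\,dq_j$ over cycles of the invariant tori, so they are integer combinations of the $J_j$.
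Comparing quadratic parts, with a suitable numbering, gives $\mathcal I_i(F)/k_i=J_i$.
Therefore
\begin{equation}\label{eq:actions}
 H_{k,V}=\mathcal H(k_1J_1,\dots,k_nJ_n).
\end{equation}

This is a normal form.
Apply Lemma~\ref{lem:nf} to the one superintegrable member. It shows that $\mathcal H$ is a function of $\mathcal I_1+\dots+\mathcal I_n$ alone.
By \eqref{eq:actions}, $H_{k,V}$ is then a function of $\sum k_iJ_i$ for every $k$.
If $k$ has rational ratios, we may rescale it to an integer vector without changing the level sets of $\sum k_iJ_i$. Then
\[
 J_1,\dots,J_n,\qquad \operatorname{Re}\big[(X_1+\ii Y_1)^{k_j}(X_j-\ii Y_j)^{k_1}\big]\quad(j=2,\dots,n)
\]
are $2n-1$ independent analytic symmetries.
\end{proof}

The families of TTW type are therefore classified by second-order data: a nondegenerate second-order system and orthogonal coordinates in which it separates.
The caged oscillator comes from the Smorodinsky--Winternitz system in Cartesian coordinates, and the TTW system comes from the same system in polar coordinates.

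The coordinates need not be of subgroup type.
For instance, take elliptic coordinates $u_i$ on the sphere $\sum_{\alpha=0}^ns_\alpha^2=1$, defined by
\[
 s_\alpha^2=\frac{\prod_i(u_i-\epsilon_\alpha)}{\prod_{\beta\neq\alpha}(\epsilon_\beta-\epsilon_\alpha)}.
\]
The generic potential on the sphere separates in these coordinates, and it gives the family
\[
 H=-2\sum_ik_i^2\,\frac{\prod_\alpha(u_i-\epsilon_\alpha)}{\prod_{j\neq i}(u_i-u_j)}\,p_i^2+a+\sum_{\alpha=0}^n\frac{a_\alpha}{s_\alpha^2}.
\]
For all rational $k$ this is superintegrable at each of its nondegenerate equilibria, and all orbits near a minimum are closed.
Rescalings of this kind in two dimensions were studied by Tsiganov \cite{Ts} using the arithmetic of elliptic curves.

\section{Conclusion and Future Directions}

On a Riemannian manifold, the number $n+2$ familiar from the second-order theory bounds the number of linear parameters at every order.
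A maximum-parameter system with equal frequencies is second-order.
A maximum-parameter system with unequal frequencies is a rescaled second-order system as soon as it belongs to a family of TTW type, or separates in a frame \eqref{eq:frame}.
This explains why the known infinite families all separate, and why each of them has a second-order member.

Two questions remain open.
The first is whether a single superintegrable member already forces separability.
By Theorem~\ref{thm:class}, a counterexample would be isolated, in the sense that the superintegrable members of its frequency family would lie in a proper algebraic subset. For $n=2$ there would be finitely many of them, up to scale.
We expect that there are no counterexamples, but the small divisor argument of Lemma~\ref{lem:div} needs the frequencies to vary.

The second question concerns the converse in Theorem~\ref{thm:class}.
The symmetries constructed there are analytic near the equilibria, and we have not determined for which separable coordinates they can be chosen polynomial in the momenta.
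This does not affect the other direction, which applies to every family with polynomial symmetries.

\end{document}
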